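\documentclass[11pt,reqno,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{tikz}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}

\title{Online monotone array completion via binary search}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A player receives independent uniform samples from $[0,1]$, one at a time, and wants to fill an array of length $n$ in sorted order. Samples may be thrown away, but an entry can never be moved or erased. Jain, King and Mizgerd showed that the best strategy needs
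\[
\left(\frac12+o(1)\right)n\log n
\]
samples on average. We give a short proof of their theorem in which both bounds are coupon-collector calculations. For the lower bound, we observe that any player is unwittingly carrying out about $n/\log n$ binary searches. Each search ends with probability at most $(2+o(1))/n$ per step, and no two end together. For the upper bound, we run their two-ended block strategy on a fixed grid, which leaves only a binomial tail to estimate.
\end{abstract}

\maketitle

\section{Introduction}

We revisit the following game of Jain, King and Mizgerd \cite{JKM26}. There are $n$ positions in a row, all empty at the start, and independent samples $X_1,X_2,\dots$ from $\mathrm{Unif}[0,1]$. On seeing $X_t$, the player either throws it away or writes it permanently into an empty position. We write $a_i$ for the entry of a filled position $i$. The one rule is that $a_i\le a_j$ whenever $i<j$ are both filled.

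A strategy may base its decisions on all the samples seen so far and on private randomness independent of the samples. Let $\tau_S$ be the number of samples that a strategy $S$ takes to fill every position, and put
\[
v_n:=\inf_S \E\tau_S.
\]

Clearly $v_n\ge n$. If the $i$-th position accepts only samples from the $i$-th of $n$ equal subintervals of $[0,1]$, the game becomes the coupon-collector problem. Hence $v_n\le nH_n$, where $H_n=1+\frac12+\dots+\frac1n$. The main theorem of \cite{JKM26} says that the truth is asymptotically half of this upper bound. Our purpose is to give a simpler proof.

\begin{theorem}[{\cite[Theorem 1.1]{JKM26}}]\label{thm:main}
As $n\to\infty$,
\[
v_n=\left(\frac12+o(1)\right)n\log n.
\]
The lower bound holds uniformly over all randomized adaptive strategies, and the upper bound is attained by an explicit deterministic strategy.
\end{theorem}

\begin{remark}
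We also recover the tail estimates that accompany this theorem in \cite{JKM26}, and strengthen one of them. The probability of finishing within $(\frac12-\eps)n\log n$ steps is bounded there by $n^{-2\eps^2}$, and here by $\exp(-n^{2\eps-o(1)})$. See Propositions~\ref{prop:tail} and~\ref{prop:upper}.
\end{remark}

\subsection{Related work}
The only earlier proof of Theorem~\ref{thm:main} that we know is the original one. Its lower bound uses a real-valued potential, summed over the runs of empty positions. Moves are sorted into three types, the expected decrease of the potential is estimated run by run, and a logarithmic change of variable turns this estimate into a bound on the time. Its upper bound uses acceptance windows that depend on the values already placed. Their lengths are controlled by induction, and the waiting times by stochastic domination. The same paper proves a separate result about a game in which entries may be overwritten, which we do not treat.

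If the positions must be filled from left to right, one obtains the quickest-selection problem of Arlotto, Mossel and Steele \cite{AMS16}, a relative of the online increasing subsequence problem of Samuels and Steele \cite{SS81}. Kuklinski and Vogel \cite{KV23} study the chance of filling the array when no sample may be thrown away. Our upper bound reduces to collecting several copies of every coupon, the ``double Dixie cup'' problem of Newman and Shepp \cite{NS60}. None of these results is used below.

\subsection{Overview of the proof}
For the lower bound, we find a coupon-collector problem inside the play of an arbitrary strategy. Take $m=n+1-2r$ with $r\approx n/\log n$, and give a filled position $i$ the \emph{height} $i-ma_i$. Across the array, the height climbs from $0$ to $2r$, so it must cross each of the levels $2,4,\dots,2r$. For each level we look for a crossing by binary search, letting the player's moves choose the points at which to split. The search ends when it has trapped a crossing between two adjacent positions.

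From one position to the next, the height changes by $1-m(a_{i+1}-a_i)$. At a crossing this change is positive, so the two entries differ by less than $1/m$. A search therefore ends only when a sample lands in one of two windows of length $1/m$, one at each end of its current range. The change is also at most $1$, while the levels are $2$ apart, so no sample ends two searches. Thus the levels are $r$ coupons, collected one at a time, each with probability at most $2/m$ per step. Collecting them takes at least $\frac m2H_r\approx\frac12n\log n$ steps on average. One short deterministic fact, Lemma~\ref{lem:collect}, takes the place of the potential analysis in \cite[Lemmas 2.1--2.3]{JKM26}.

For the upper bound, we cut $[0,1]$ into slightly more than $n$ equal bins, so that each short block of positions can have one more bin than it needs. Because of the spare bin, an unfinished block can always accept from exactly two bins. Its progress is then a sequence of independent coin tosses.

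\subsection{Organization}
Section~\ref{sec:lower} contains the lower bound and Section~\ref{sec:upper} the upper bound. Theorem~\ref{thm:main} is the combination of Propositions~\ref{prop:lower} and~\ref{prop:upper}.

\subsection{Notation}
We write $\log$ for the natural logarithm, and $o(1)$ for a quantity tending to $0$ as $n\to\infty$. The $\sigma$-field $\cF_t$ is generated by $X_1,\dots,X_t$ and the player's private randomness, so $X_{t+1}$ is independent of $\cF_t$. Samples arriving after the array is full are thrown away.

\subsection{Acknowledgments}
Several ingredients come from \cite{JKM26}. The potential assigned there to an empty run is the positive part of our height difference across that run, and this suggested the height function. The two windows of length $1/m$, the idea of filling blocks from both ends, and the parameter scales $n/\log n$ and $\sqrt{\log n}$ are also from that paper. The search is the classical bisection proof of the intermediate value theorem, and the probabilistic calculations are standard. What we add is the use of simultaneous searches as coupons, and the fixed grid with one spare bin per block.

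\section{Lower bound}\label{sec:lower}

Let $S$ be any strategy and write $\tau=\tau_S$. Fix an integer $1\le r\le n/2$ and set $m:=n+1-2r$. Add two positions $0$ and $n+1$, filled from the start with $a_0=0$ and $a_{n+1}=1$. The \emph{height} of a filled position $i$ is
\[
h_i:=i-ma_i.
\]
In particular, $h_0=0$ and $h_{n+1}=2r$. Since entries are permanent, so are heights.

For each \emph{level} $y\in\{2,4,\dots,2r\}$ we maintain a \emph{bracket} $(i,j)$. This is a pair of filled positions $i<j$, with no filled position between them, such that
\begin{equation}\label{eq:bracket}
h_i<y\le h_j.
\end{equation}
The bracket starts as $(0,n+1)$. When the player fills a position $k$ with $i<k<j$, it becomes $(k,j)$ if $h_k<y$, and $(i,k)$ otherwise. All other steps leave it unchanged. These rules preserve the required properties; Figure~\ref{fig:brackets} shows an example. Different levels may share a bracket.

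We say that a level is \emph{collected} once its bracket has $j=i+1$. No level is collected at the start, a collected level stays collected, and every level is collected when the array is full.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=0.85cm,y=0.65cm,font=\footnotesize]
\draw[->] (0,0) -- (11.7,0) node[right] {position};
\draw[->] (0,0) -- (0,4.8) node[above] {height};
\foreach \i in {0,...,11} {\draw (\i,0) -- (\i,-0.12) node[below] {$\i$};}
\draw[dashed] (0,2) node[left] {$y=2$} -- (11,2);
\draw[dashed] (0,4) node[left] {$y=4$} -- (11,4);
\draw[line width=3pt,gray] (0,2) -- (4,2);
\draw[line width=3pt,gray] (7,4) -- (11,4);
\draw[dotted,thick] (0,0) -- (4,2.6) -- (7,1.4) -- (11,4);
\fill (0,0) circle (2.5pt);
\fill (4,2.6) circle (2.5pt);
\fill (7,1.4) circle (2.5pt);
\fill (11,4) circle (2.5pt);
\end{tikzpicture}
\caption{Here $n=10$, $r=2$ and $m=7$. The player has placed $a_4=0.2$ and then $a_7=0.8$, so $h_4=2.6$ and $h_7=1.4$. The gray bars mark the brackets: $(0,4)$ for level $2$, and $(7,11)$ for level $4$.}
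\label{fig:brackets}
\end{figure}

\begin{lemma}\label{lem:collect}
Suppose that an uncollected level $y$ has bracket $(i,j)$, and becomes collected when a value $x$ is placed in position $k$. Then
\[
x\in\left[a_i,\,a_i+\frac1m\right)\cup\left(a_j-\frac1m,\,a_j\right]
\qquad\text{and}\qquad
y\in(h_k-1,\,h_k+1].
\]
\end{lemma}

\begin{proof}
The new bracket is either $(i,k)$ with $i=k-1$, or $(k,j)$ with $j=k+1$. For this new bracket, \eqref{eq:bracket} reads
\[
h_k-1+m(x-a_i)<y\le h_k
\qquad\text{or}\qquad
h_k<y\le h_k+1-m(a_j-x),
\]
respectively. Since $a_i\le x\le a_j$, either chain of inequalities gives both conclusions.
\end{proof}

Let $N_t$ be the number of uncollected levels after $t$ samples. The interval $(h_k-1,h_k+1]$ contains only one even integer, so each step collects at most one level. Moreover, the two windows in Lemma~\ref{lem:collect} are determined before the sample arrives. So, given $\cF_t$, each uncollected level is collected at time $t+1$ with probability at most $2/m$. By a union bound,
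\begin{equation}\label{eq:coupon}
N_0=r,\qquad N_t-N_{t+1}\in\{0,1\},\qquad
\P(N_{t+1}=N_t-1\mid\cF_t)\le\frac{2N_t}{m}.
\end{equation}
What remains is the usual coupon-collector sum.

\begin{proposition}\label{prop:lower}
Every strategy satisfies $\E\tau\ge\frac m2H_r$. Consequently, $v_n\ge(\frac12-o(1))n\log n$.
\end{proposition}

\begin{proof}
We may assume that $\tau$ is almost surely finite. Then, for each $1\le s\le r$, the count $N_t$ steps from $s$ to $s-1$ exactly once. By \eqref{eq:coupon},
\[
1=\sum_{t\ge0}\P(N_t=s,\ N_{t+1}=s-1)\le\frac{2s}{m}\sum_{t\ge0}\P(N_t=s).
\]
The array is not full while $N_t\ge1$, so
\[
\E\tau=\sum_{t\ge0}\P(\tau>t)\ge\sum_{s=1}^r\sum_{t\ge0}\P(N_t=s)\ge\sum_{s=1}^r\frac{m}{2s}=\frac m2H_r.
\]
For $n\ge8$ we may take $r=\lfloor n/\log n\rfloor$, which gives $m=(1-o(1))n$ and $H_r=(1-o(1))\log n$.
\end{proof}

This proves the lower bound in Theorem~\ref{thm:main}. Although the theorem does not need it, \eqref{eq:coupon} also controls the whole distribution of $\tau$.

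\begin{proposition}\label{prop:tail}
For fixed $\eps\in(0,1/2)$, uniformly over all strategies,
\[
\P\left(\tau\le\left(\frac12-\eps\right)n\log n\right)\le\exp\left(-n^{2\eps-o(1)}\right).
\]
\end{proposition}

\begin{proof}
Keep $r=\lfloor n/\log n\rfloor$, and let $n$ be large enough that $p:=2/m<1$. For $u\in[0,1]$ put $g_t(u):=\E(1-u)^{N_t}$, with $0^0=1$. If $N_t=s\ge1$, then \eqref{eq:coupon} and the binomial theorem give
\[
\E\bigl[(1-u)^{N_{t+1}}\mid\cF_t\bigr]\le(1-u)^s+spu(1-u)^{s-1}\le(1-u+pu)^s.
\]
If $s=0$, the two outer expressions equal $1$. Hence $g_{t+1}(u)\le g_t((1-p)u)$, and by iteration
\[
\P(\tau\le t)\le\P(N_t=0)=g_t(1)\le\bigl(1-(1-p)^t\bigr)^r\le\exp\bigl(-r(1-p)^t\bigr).
\]
At $t=\lfloor(\frac12-\eps)n\log n\rfloor$ we have $r(1-p)^t=n^{2\eps-o(1)}$.
\end{proof}

\section{Upper bound}\label{sec:upper}

Fix an integer $b\ge2$. Split the array into $\lceil n/b\rceil$ \emph{blocks} of consecutive positions, each of size between $1$ and $b$. Split $[0,1]$ into
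\[
M:=n+\lceil n/b\rceil
\]
intervals of equal length, called \emph{bins}. Going from left to right, give each block of size $s$ the next $s+1$ bins. All bins start out unused.

The strategy $S_b$ acts as follows. If a sample falls in the leftmost unused bin of an unfinished block, it goes into the leftmost empty position of that block. If it falls in the rightmost unused bin of such a block, it goes into the rightmost empty position of that block. In both cases the bin becomes used. Every other sample is thrown away.

\begin{lemma}\label{lem:legal}
These rules define a legal strategy. Given the past, each unfinished block accepts the next sample with probability exactly $2/M$.
\end{lemma}

\begin{proof}
Each acceptance uses one position and one bin, so a block with $c\ge1$ empty positions has $c+1\ge2$ unused bins. Its leftmost and rightmost unused bins are therefore different. Thus the rules do not conflict, and the acceptance probability is $2/M$.

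Suppose that a block has accepted $\alpha$ samples on the left and $\beta$ on the right. Its first $\alpha$ positions hold samples from its first $\alpha$ bins, in order, and its last $\beta$ positions hold samples from its last $\beta$ bins, in order. So the entries of the array come from distinct bins in increasing order.
\end{proof}

\begin{proposition}\label{prop:upper}
For $b=2+\lfloor\sqrt{\log n}\rfloor$, the completion time $\tau$ of the deterministic strategy $S_b$ satisfies
\[
\E\tau\le\left(\frac12+o(1)\right)n\log n.
\]
In addition, $\P\bigl(\tau>(\frac12+\eps)n\log n\bigr)\le n^{-2\eps+o(1)}$ for each fixed $\eps>0$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:legal}, the time to finish a block of size $s\le b$ is distributed as the time of the $s$-th success in independent trials with success probability $2/M$. Let $Y\sim\mathrm{Bin}(t,2/M)$. A union bound over the at most $n$ blocks, followed by Markov's inequality, gives
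\begin{equation}\label{eq:union}
\P(\tau>t)\le n\,\P(Y<b)\le nb^b\,\E b^{-Y}=nb^b(1-\lambda)^t,
\qquad\text{where }\lambda:=\frac2M\left(1-\frac1b\right).
\end{equation}
This bound is at most $1$ at $T:=\lceil\lambda^{-1}\log(nb^b)\rceil$, so
\[
\E\tau=\sum_{t\ge0}\P(\tau>t)\le T+\sum_{\ell\ge0}(1-\lambda)^\ell\le1+\frac{\log n+b\log b+1}{\lambda}.
\]
Our choice of $b$ has $\lambda=(2+o(1))/n$ and $b\log b=o(\log n)$, which proves the first assertion. The second is \eqref{eq:union} at $t=\lfloor(\frac12+\eps)n\log n\rfloor$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{AMS16}
A.~Arlotto, E.~Mossel, and J.~M. Steele, \emph{Quickest online selection of an increasing subsequence of specified size}, Random Structures \& Algorithms \textbf{49} (2016), no.~2, 235--252.

\bibitem{JKM26}
V.~Jain, D.~King, and C.~Mizgerd, \emph{The online monotone array completion problem}, arXiv:2606.32015, 2026.

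\bibitem{KV23}
P.~Kuklinski and N.~Vogel, \emph{Blind number sequencing}, arXiv:2311.16084, 2023.

\bibitem{NS60}
D.~J. Newman and L.~Shepp, \emph{The double Dixie cup problem}, American Mathematical Monthly \textbf{67} (1960), 58--61.

\bibitem{SS81}
S.~M. Samuels and J.~M. Steele, \emph{Optimal sequential selection of a monotone sequence from a random sample}, Annals of Probability \textbf{9} (1981), no.~6, 937--947.

\end{thebibliography}

\end{document}
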